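\documentclass[12pt]{amsart}
\usepackage[margin=1in,includeheadfoot]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Energy identity at a free boundary]{A short proof of the energy identity and the no neck property for approximate harmonic maps with free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jost, Liu and Zhu proved the energy identity and the no neck property for maps from a compact surface with free boundary on a submanifold, assuming that the energies and the $L^2$ norms of the tension fields are bounded. We give a short, self-contained proof of their theorem. After multiplication by a unitary matrix depending on the value of the map, the complex gradient is real along the boundary. A single weighted $L^2$ inequality for this quantity gives the small energy estimate, the decay along necks and the removal of singularities. Interior and boundary points are treated together.
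\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemann surface with smooth boundary, let $N$ be a compact Riemannian manifold, isometrically embedded in $\R^d$, and let $K\subset N$ be a closed smooth submanifold with $1\le\dim K\le\dim N$. For $u\in W^{2,2}(M,N)$ we write
\[
E(u;\Omega)=\int_\Omega|\nabla u|^2\,dvol_g,\qquad E(u)=E(u;M),
\]
omitting the usual factor $\frac12$. The tension field $\tau(u)$ is the part of $\Delta u$ tangent to $N$, so that
\begin{equation}\label{eq:tension}
\Delta u=\tau(u)+A(u)(\nabla u,\nabla u),
\end{equation}
where $A$ is the second fundamental form of $N$. The map is harmonic if $\tau(u)=0$. It has \emph{free boundary on $K$} if, with $\nu$ the outer normal,
\begin{equation}\label{eq:FB}
u\in K,\qquad \partial_\nu u\perp T_uK\qquad\text{a.e. on }\partial M.
\end{equation}
When $\dim K=\dim N$ this is the Neumann condition.

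Sacks and Uhlenbeck \cite{SU} showed that a sequence of harmonic maps with bounded energy can lose compactness by splitting off harmonic spheres. The \emph{energy identity} says that these bubbles account for all of the lost energy. The \emph{no neck property} says that their images and the image of the weak limit fit together without connecting curves. On closed surfaces these facts were established for harmonic maps in \cite{Jost,Parker}, and for tension fields bounded in $L^2$ in \cite{Qing,DT,QT,LW}. For extensions and other methods see \cite{LR,WWZ,LQ}.

At a free boundary, harmonic disks can split off as well. The regularity theory in \cite{GJ,Scheven} is based on the geodesic reflection of $N$ across $K$, and the heat flow was studied in \cite{Ma}. Energy identities for harmonic maps into a ball and for min-max sequences appear in \cite{LP1,LP2,LSZ}. The general result for $L^2$ tension fields is due to Jost, Liu and Zhu \cite{JLZ}. The later work on degenerating domains \cite{LiuSongZhu,LLZ} also reflects the map across $K$. Gao and Zhu \cite{GZ} treat a min-max problem with prescribed contact angle, where this reflection is not available, by means of a modified angular derivative and a Pohozaev identity.

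The purpose of this paper is to give a simpler proof of the following theorem. By a \emph{bubble} we mean a nonconstant harmonic map $S^2\to N$, or a nonconstant harmonic map from the closed unit disk to $N$ with free boundary on $K$.

\begin{thm}[{\cite[Theorem 1.1]{JLZ}}]\label{thm:main}
There is $\eps=\eps(N,K)>0$ with the following property. Let $u_n\in W^{2,2}(M,N)$ have free boundary on $K$ and satisfy
\[
\sup_n\big(E(u_n)+\|\tau(u_n)\|_{L^2(M)}\big)<\infty .
\]
After passing to a subsequence, the following hold.
\begin{enumerate}
\item The blow-up set
\[
\mathcal S=\Big\{p\in M:\ \liminf_{n\to\infty}E(u_n;B_r(p))\ge\eps^2\text{ for all }r>0\Big\}
\]
is a finite set $\{p_1,\dots,p_I\}$. There is $u_0\in W^{2,2}(M,N)$ with free boundary on $K$ such that $u_n\to u_0$ weakly in $W^{2,2}_{loc}(M\setminus\mathcal S)$.
\item For each $i$ there are bubbles $w_i^1,\dots,w_i^{l_i}$, $l_i\ge1$, obtained as limits of rescalings of $u_n$ at $p_i$, such that
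\[
\lim_{n\to\infty}E(u_n)=E(u_0)+\sum_{i=1}^I\sum_{l=1}^{l_i}E(w_i^l).
\]
\item The union of $u_0(M)$ and the images of all the $w_i^l$ is connected.
\item Each $w_i^l$ is smooth and weakly conformal. It is therefore a branched minimal sphere, or a branched minimal disk with free boundary on $K$.
\end{enumerate}
\end{thm}

The $W^{2,2}_{loc}$ convergence stated in \cite{JLZ} has to be understood in the weak sense, as above. Indeed, let $\sigma$ be a nonconstant geodesic with $\sigma(0)\in K$, and let $\chi$ be a cutoff function in an interior chart. The maps $\sigma(n^{-2}\chi\sin nx)$ satisfy the hypotheses and tend to a constant in $C^1$, but their tension fields do not tend to zero in $L^2$.

The proof in \cite{JLZ} first shows that a map of small energy stays near $K$. It then reflects the map, puts the resulting system into antisymmetric form, and applies an extension of Rivi\`ere's regularity theorem \cite{Riv}. The necks are handled by a reduction to one bubble and a decomposition into three or four regions, one of which is covered by the interior theory. The energy identity and the no neck property are proved one after the other. Our proof needs none of these steps. It rests on three observations.

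First, there is a smooth map $U$ from $N$ to the unitary group such that $\Psi=U(u)(u_x-iu_y)$ is real along the boundary and satisfies
\[
|\Psi|=|\nabla u|,\qquad |(\partial_x+i\partial_y)\Psi|\le|\tau(u)|+C|\Psi|^2 .
\]
This holds whether or not $u$ is close to $K$. One integration by parts, with no boundary term, then bounds $\eta\nabla\Psi$ in $L^2$ for any weight $\eta$ on whose support the energy is small. With a cutoff function for $\eta$, this is the small energy estimate.

Second, short arcs that meet $K$ orthogonally satisfy Wirtinger's inequality with constant $1$, up to a quadratic error. Together with the Pohozaev identity, this allows us to use an exponential weight on a neck in the same $L^2$ bound. The resulting estimate controls the energy and the oscillation at once, and it is strong enough to remove point singularities.

Third, at a boundary point it suffices to rescale about points of the boundary, at a scale that leaves only a small amount of energy outside. Every neck is then an exact annulus or half annulus of small total energy. A sphere forming near the boundary appears at a later step of the induction, at an interior point.

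Several of the ingredients are known. The closest precedent for the first is M\"uller's work on $H$-surfaces in $\R^3$ with a free boundary \cite{Mu1,Mu2}, where regularity is obtained from linear combinations of the complex derivatives that are real on the boundary. Straightening a totally real boundary condition is also standard for holomorphic curves \cite{MS}. The absorption of $\int|\nabla u|^4$ is the one used by Struwe \cite{Struwe} and, at a free boundary, by Ma \cite{Ma}. The comparison of radial and angular energy goes back to \cite{SU,DT,LW}, and its form on half disks is in \cite{JLZ}. The weight is of Agmon's type \cite{Agmon}. The choice of scale follows \cite{Parker} and \cite[\S4.7]{MS}. What we add is the global unitary form of $\Psi$, the inequality for arcs, and the derivation of the whole theorem from one estimate. No result on harmonic maps is assumed. The paper \cite{JLZ} also proves regularity for weak $W^{1,2}$ solutions and gives applications to the heat flow. We do not use or reprove these results.

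Section \ref{sec:prelim} collects the linear facts that we need. Section \ref{sec:reg} introduces $\Psi$ and proves the weighted inequality. Section \ref{sec:basic} contains the neck estimate and the removal of singularities. Theorem \ref{thm:main} is proved in Section \ref{sec:energy}.

\medskip
\noindent\textbf{Notation.}
We write $z=x+iy$ and $D=\partial_x+i\partial_y$. The letter $X$ stands for $\C$ or for $\HH=\{y\ge0\}$, and
\[
X_r=\{z\in X:|z|<r\},\qquad X_{a,b}=\{z\in X:a\le|z|\le b\}.
\]
Put $J=\R/2\pi\mathbb Z$ if $X=\C$ and $J=[0,\pi]$ if $X=\HH$. The letter $Z$ stands for any of the four flat surfaces $X$, $\R\times J$. Open subsets are relatively open, and local Sobolev spaces are taken up to the boundary of the surface. A map into $N$, defined on an open subset of $M$ or $Z$, is \emph{admissible} if it is in $W^{2,2}_{loc}$ and satisfies \eqref{eq:FB} at the boundary points of the surface in its domain. We write $\|\cdot\|$ for the $L^2$ norm. Constants $C$ depend only on $K\subset N\subset\R^d$.

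Every point of $M$ is the center of a conformal chart onto $X_2$. A conformal change of metric preserves energy and admissibility, and multiplies $\tau(u)$ by a smooth positive function. We therefore use the flat metric in such charts.

\section{Preliminary results}\label{sec:prelim}

We use the Sobolev inequalities
\begin{equation}\label{eq:sob}
\|f\|_{L^2(Z)}\le C\|f\|_{W^{1,1}(Z)},\qquad \|f\|_{L^4(Z)}\le C\|f\|_{W^{1,2}(Z)},
\end{equation}
and, for $Q=[t,t+\ell]\times J$ with $1\le\ell\le2$,
\begin{equation}\label{eq:osc}
\osc_Qf\le C\big(\|\nabla f\|_{L^2(Q)}+\|\nabla^2f\|_{L^2(Q)}\big).
\end{equation}
Wirtinger's inequality $\|f\|\le\|f'\|$ holds for $f\in W^{1,2}(J)$ of mean zero. It also holds for $f\in W^{1,2}([0,\pi])$ vanishing at both ends.

For $p\in K$, let $P^\top(p)$ and $P^\perp(p)$ be the orthogonal projections of $\R^d$ onto $T_pK$ and onto its orthogonal complement in $\R^d$. Since $K$ is smooth and compact,
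\begin{equation}\label{eq:chord}
|P^\perp(p)(q-p)|\le C|q-p|^2\qquad\text{for all }p,q\in K.
\end{equation}

Finally, we recall three standard properties of $D$.

\begin{lem}\label{lem:CR}
Let $\Omega\subset Z$ be open, and let $F\in W^{1,2}_{loc}(\Omega,\C^d)$ have real trace on $\Omega\cap\partial Z$.
\begin{enumerate}
\item[(a)] If $F$ has compact support in $\Omega$, then $\|\nabla F\|=\|DF\|$.
\item[(b)] If $\Omega=X_r\setminus\{0\}$ and $F,DF\in L^2(\Omega)$, then $F\in W^{1,2}_{loc}(X_r)$.
\item[(c)] If $DF\in W^{s,4}_{loc}(\Omega)$ for an integer $s\ge0$, then $F\in W^{s+1,4}_{loc}(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $F=\alpha+i\beta$ we have $|DF|^2=|\nabla F|^2+2(\alpha_y\cdot\beta_x-\alpha_x\cdot\beta_y)$. The last term has integral zero if $\beta$ is smooth with compact support in the interior. Since $\beta$ has zero trace, it is a $W^{1,2}$ limit of such functions.

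(b) If $X=\HH$, extend $F$ by $F(\bar z)=\overline{F(z)}$. The traces match and $|DF|$ is even in $y$, so we may assume $X=\C$. Let $\chi_\rho$ vanish on $X_\rho$, equal $1$ outside $X_{2\rho}$, and satisfy $|\nabla\chi_\rho|\le C/\rho$. Then $\int|\nabla\chi_\rho||F|\le C\|F\|_{L^2(X_{2\rho})}\to0$ as $\rho\to0$. Hence the distribution $DF$ on $X_r$ is in $L^2$. Now apply Plancherel's theorem to $\zeta F$ for $\zeta\in C_c^\infty(X_r)$.

(c) This is linear elliptic regularity; see \cite[Appendix B]{MS}. It will be used only to show that the bubbles are smooth.
\end{proof}

\section{Small energy regularity at the free boundary}\label{sec:reg}

Extend $\frac\pi2P^\perp$ from $K$ to a smooth, compactly supported function $B$ on $\R^d$ with values in the real symmetric $d\times d$ matrices, and put $U=e^{iB}$. Then $U$ is unitary everywhere, its derivatives are bounded, and
\begin{equation}\label{eq:U}
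U=P^\top+iP^\perp\qquad\text{on }K.
\end{equation}
For an admissible map $u$ on an open set $\Omega\subset Z$, define
\[
\Psi=\Psi_u=U(u)(u_x-iu_y).
\]
Since $\nabla u\in W^{1,2}_{loc}\subset L^4_{loc}$, we have $\Psi\in W^{1,2}_{loc}(\Omega,\C^d)$.

\begin{lem}\label{lem:Psi}
The trace of $\Psi$ on $\Omega\cap\partial Z$ is real. Moreover, for $j=x,y$,
\begin{equation}\label{eq:Psi}
|\Psi|=|\nabla u|,\qquad |D\Psi|\le|\tau(u)|+C|\Psi|^2,\qquad |\partial_j\nabla u|\le|\partial_j\Psi|+C|\Psi|^2 .
\end{equation}
\end{lem}

\begin{proof}
On the boundary $u_x\in T_uK$ and $u_y\perp T_uK$, so \eqref{eq:U} gives $\Psi=u_x+u_y$. The relations \eqref{eq:Psi} follow from the product rule, the unitarity of $U$, the identity $D(u_x-iu_y)=\Delta u$, and \eqref{eq:tension}.
\end{proof}

The next proposition is the estimate on which the rest of the paper is based.

\begin{prop}\label{prop:basic}
There is $\eps_1=\eps_1(N,K)\in(0,1)$ with the following property. Let $u$ be admissible on $\Omega\subset Z$, and let $\eta\ge0$ be Lipschitz with compact support in $\Omega$. Suppose that $E(u;\{\eta>0\})\le\delta^2$, where $0<\delta\le\eps_1$, and put
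\[
\Theta=\|\eta\Psi\|+\big\||\nabla\eta|\Psi\big\|+\|\eta\tau(u)\|.
\]
Then
\begin{align}
\big\|\eta|\Psi|^2\big\|&\le C\delta\Theta,\label{eq:quartic}\\
\|\nabla(\eta\Psi)\|&\le\big\||\nabla\eta|\Psi\big\|+\|\eta\tau(u)\|+C\delta\Theta,\label{eq:grad}\\
\|\eta\nabla^2u\|&\le C\Theta.\label{eq:hess}
\end{align}
\end{prop}

\begin{proof}
Lemma \ref{lem:CR}(a) and Lemma \ref{lem:Psi} give
\begin{equation}\label{eq:first}
\|\nabla(\eta\Psi)\|=\|D(\eta\Psi)\|\le\big\||\nabla\eta|\Psi\big\|+\|\eta\tau(u)\|+C\big\|\eta|\Psi|^2\big\|.
\end{equation}
The function $f=\eta|\Psi|^2$ satisfies
\[
|\nabla f|+|f|\le|\Psi|\big(2|\nabla(\eta\Psi)|+|\nabla\eta||\Psi|+\eta|\Psi|\big),
\]
and the right side vanishes a.e.\ on $\{\eta=0\}$. By \eqref{eq:sob}, the Cauchy--Schwarz inequality and \eqref{eq:first},
\[
\|f\|\le C\delta\big(\|\nabla(\eta\Psi)\|+\Theta\big)\le C\delta\big(\Theta+\|f\|\big).
\]
For small $\eps_1$ this gives \eqref{eq:quartic}. Then \eqref{eq:grad} follows from \eqref{eq:first}, and \eqref{eq:hess} follows from the last inequality in \eqref{eq:Psi}.
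\end{proof}

\section{Basic analytic properties of necks and bubbles}\label{sec:basic}

In this section $u$ is admissible on $X_1\setminus\{0\}$, and
\begin{equation}\label{eq:standing}
\|\nabla u\|_{L^2(X_1)}+\|\tau(u)\|_{L^2(X_1)}\le\Lambda<\infty.
\end{equation}
The map $v(t,\theta)=u(e^{t+i\theta})$ is admissible on $(-\infty,0)\times J$. Since $\tau(v)=e^{2t}\tau(u)$ and $dx\,dy=e^{2t}dt\,d\theta$,
\begin{equation}\label{eq:cyl}
\|\nabla v\|\le\Lambda,\qquad\|e^{-t}\tau(v)\|\le\Lambda.
\end{equation}
We begin with the Pohozaev identity, in integrated form.

\begin{lem}\label{lem:poh}
The function $h(t)=\int_J(|v_t|^2-|v_\theta|^2)\,d\theta$ satisfies $\int_{-\infty}^0e^{-t}|h|\,dt\le2\Lambda^2$.
\end{lem}

\begin{proof}
We have $\partial_t(|v_t|^2-|v_\theta|^2)=2v_t\cdot\Delta v-2\partial_\theta(v_t\cdot v_\theta)$, and $v_t\cdot v_\theta=0$ on the boundary by \eqref{eq:FB}. So $h$ is locally absolutely continuous, with $h'=2\int_Jv_t\cdot\tau(v)\,d\theta$. Since $h$ is integrable, it tends to $0$ along some sequence $t_j\to-\infty$. Hence $|h(t)|\le\int_{-\infty}^t|h'|$. By Fubini's theorem and \eqref{eq:cyl},
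\[
\int_{-\infty}^0e^{-t}|h|\,dt\le\int_{-\infty}^0e^{-t}|h'|\,dt\le2\|v_t\|\,\|e^{-t}\tau(v)\|\le2\Lambda^2.\qedhere
\]
\end{proof}

Next comes Wirtinger's inequality for arcs with free ends.

\begin{lem}\label{lem:wirt}
Let $\gamma\in W^{2,2}(J,\R^d)$. If $J=[0,\pi]$, assume that $\gamma\in K$ and $\gamma'\perp T_\gamma K$ at both ends. Then
\[
\|\gamma'\|\le\|\gamma''\|+C\big\||\gamma'|^2\big\|.
\]
\end{lem}

\begin{proof}
On the circle $\gamma'$ has mean zero, and this is the usual inequality. Let $J=[0,\pi]$ and write $G=U(\gamma)\gamma'=f_1+if_2$. By \eqref{eq:U}, $f_1$ vanishes at both ends, so $\|f_1\|\le\|f_1'\|$. Let $\ell$ be the length of $\gamma$. Since $|U(\gamma)-U(\gamma(0))|\le C\ell$, \eqref{eq:U} and \eqref{eq:chord} give
\[
\Big|\int_0^\pi f_2\Big|\le\big|P^\perp(\gamma(0))(\gamma(\pi)-\gamma(0))\big|+C\ell^2\le C\ell^2.
\]
Hence $\|f_2\|^2\le\|f_2'\|^2+C\ell^4$. Adding the two bounds, we obtain $\|\gamma'\|=\|G\|\le\|G'\|+C\ell^2$. It remains to note that $|G'|\le|\gamma''|+C|\gamma'|^2$ and $\ell^2\le C\||\gamma'|^2\|$.
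\end{proof}

We can now prove the neck estimate. It fixes the constant $\eps$ of Theorem \ref{thm:main}.

\begin{prop}\label{prop:neck}
There is $\eps=\eps(N,K)\in(0,\eps_1]$ with the following property. Assume \eqref{eq:standing}, let $0<a<b<1$, and suppose that $E(u;X_{a,b})\le\eps^2$. Put
\[
\eta(t)=\Big(\min\{e^t/a,\;b/e^t\}^{1/2}-1\Big)_+ .
\]
Then
\begin{equation}\label{eq:weighted}
\|\eta\nabla v\|+\|\eta\nabla^2v\|+\|\eta\nabla v\|_{L^4}\le C\Lambda.
\end{equation}
In particular, if $R\ge4$ and $b\ge3R^2a$, then
\begin{equation}\label{eq:neck}
E(u;X_{Ra,\,b/R})^{1/2}+\osc_{X_{Ra,\,b/R}}u\le C\Lambda R^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
The weight is supported in $[\log a,\log b]$ and satisfies $\eta\le e^{-t/2}$ and $|\eta'|\le\frac12(\eta+1)$. Apply Proposition \ref{prop:basic} to $v$, with $\Psi=\Psi_v$ and $\delta=\eps$. By \eqref{eq:cyl},
\[
\|\eta\tau(v)\|\le\Lambda,\qquad\|\eta'\Psi\|\le\tfrac12\big(\|\eta\Psi\|+\Lambda\big),\qquad\Theta\le\tfrac32\big(\|\eta\Psi\|+\Lambda\big).
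\]
Lemma \ref{lem:wirt} applies to $v(t,\cdot)$ for a.e.\ $t$. We multiply it by $\eta(t)$, take the $L^2$ norm in $t$, and then use \eqref{eq:Psi}, \eqref{eq:quartic} and \eqref{eq:grad}:
\begin{align*}
\|\eta v_\theta\|&\le\|\eta v_{\theta\theta}\|+C\big\|\eta|\Psi|^2\big\|
\le\|\partial_\theta(\eta\Psi)\|+C\big\|\eta|\Psi|^2\big\|\\
&\le\|\eta'\Psi\|+\Lambda+C\eps\Theta
\le\big(\tfrac12+C\eps\big)\|\eta\Psi\|+C\Lambda.
\end{align*}
On the other hand, Lemma \ref{lem:poh} gives
\[
\|\eta\Psi\|^2=2\|\eta v_\theta\|^2+\int\eta^2h\,dt\le2\|\eta v_\theta\|^2+2\Lambda^2.
\]
Therefore
\[
\|\eta\Psi\|\le\Big(\frac1{\sqrt2}+C\eps\Big)\|\eta\Psi\|+C\Lambda.
\]
Fix $\eps$ so that the coefficient on the right is at most $\frac34$. Then $\Theta\le C\Lambda$, and \eqref{eq:weighted} follows from \eqref{eq:hess}, \eqref{eq:grad} and \eqref{eq:sob}.

For \eqref{eq:neck}, divide the interval $[\log(Ra),\log(b/R)]$ into pieces of length between $1$ and $2$. On a piece at distance at least $j$ from both ends of this interval,
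\[
\eta\ge\sqrt R\,e^{j/2}-1\ge\tfrac12\sqrt R\,e^{j/2}.
\]
Taking $j=0$ in this bound and using \eqref{eq:weighted} gives the energy estimate. By \eqref{eq:osc} and \eqref{eq:weighted}, the oscillation of $v$ over such a piece is at most $C\Lambda R^{-1/2}e^{-j/2}$. Summing from both ends gives the oscillation estimate.
\end{proof}

The same estimate removes the singularity at the origin.

\begin{cor}\label{cor:remove}
Under \eqref{eq:standing}, $u$ extends to an admissible map on $X_1$.
\end{cor}

\begin{proof}
Choose $b$ with $E(u;X_b)\le\eps^2$ and let $a\to0$ in \eqref{eq:weighted}. The weights increase to a function that is at least $\frac12\sqrt b\,e^{-t/2}$ for $t\le\log(b/4)$. By monotone convergence,
\[
\int_{X_{b/4}}|\nabla u|^4\,dx\,dy=\int_{-\infty}^{\log(b/4)}\!\!\int_Je^{-2t}|\nabla v|^4\,d\theta\,dt<\infty.
\]
By \eqref{eq:Psi}, $\Psi_u$ and $D\Psi_u$ are in $L^2(X_{b/4}\setminus\{0\})$. Lemma \ref{lem:CR}(b) shows that $\nabla\Psi_u$ is square integrable near $0$, and by \eqref{eq:Psi} so is $\nabla^2u$. A point is removable for Sobolev functions in the plane, so $u\in W^{2,2}_{loc}(X_1)$.
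\end{proof}

\begin{cor}\label{cor:bubble}
Let $w:X\to N$ be admissible and harmonic, with finite energy. Then $w$ extends to a smooth, weakly conformal harmonic map on $X\cup\{\infty\}$, which is conformally a sphere or a closed disk. In the second case it has free boundary on $K$.
\end{cor}

\begin{proof}
Corollary \ref{cor:remove}, applied to $w(-1/z)$, extends $w$ admissibly over $\infty$. In any chart, $D\Psi_w$ is a quadratic form in $\nabla w$ whose coefficients are smooth functions of $w$. Since $\nabla w\in L^8_{loc}$, Lemma \ref{lem:CR}(c) and the relation $w_x-iw_y=U(w)^{-1}\Psi_w$ give $w\in W^{2,4}_{loc}$. For $s\ge1$ the space $W^{s,4}_{loc}$ is an algebra, so the same argument improves $w\in W^{s+1,4}_{loc}$ to $w\in W^{s+2,4}_{loc}$. Thus $w$ is smooth.

The function $\phi=|w_x|^2-|w_y|^2-2i\,w_x\cdot w_y$ satisfies $D\phi=2(w_x-iw_y)\cdot\Delta w=0$. It is integrable on $X$ and real on $\partial X$. After Schwarz reflection if $X=\HH$, it is an integrable entire function, so $\phi=0$.
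\end{proof}

\section{Energy identity and no neck property}\label{sec:energy}

We first record the compactness statement that is used at every scale. Measures converge in duality with continuous functions of compact support.

\begin{lem}\label{lem:compact}
Let $\Sigma$ be $M$ or $X$, and let $\Omega_n\subset\Sigma$ be open sets that eventually contain each compact subset of $\Sigma$. Let $u_n$ be admissible on $\Omega_n$, with bounded energies and with tension fields bounded in $L^2(\Omega_n)$. Then, for a subsequence, there are a finite set $S\subset\Sigma$ and an admissible map $u$ on $\Sigma$ of finite energy such that $u_n\to u$ locally uniformly and weakly in $W^{2,2}_{loc}$ on $\Sigma\setminus S$, and
\[
|\nabla u_n|^2dvol\to|\nabla u|^2dvol+\sum_{p\in S}m_p\delta_p,\qquad m_p\ge\eps^2.
\]
Moreover, $\|\tau(u)\|\le\liminf\|\tau(u_n)\|$.
\end{lem}

\begin{proof}
Pass to a subsequence along which $|\nabla u_n|^2dvol$ converges to a finite measure $\mu$, and let $S=\{p:\mu(\{p\})\ge\eps^2\}$. Every other point has a compact neighborhood of $\mu$-measure less than $\eps^2$. On it $u_n$ has energy less than $\eps^2$ for large $n$. By \eqref{eq:hess}, with a cutoff function for $\eta$, the sequence is bounded in $W^{2,2}_{loc}(\Sigma\setminus S)$.

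By Rellich's theorem, a further subsequence converges on $\Sigma\setminus S$ to a map $u$, weakly in $W^{2,2}_{loc}$, strongly in $W^{1,4}_{loc}$, and locally uniformly. Hence $\mu=|\nabla u|^2dvol$ on $\Sigma\setminus S$, and $\tau(u_n)\to\tau(u)$ weakly in $L^2_{loc}(\Sigma\setminus S)$. The traces of $\nabla u_n$ converge weakly in $L^2_{loc}$, so \eqref{eq:FB} passes to the limit. Corollary \ref{cor:remove} extends $u$ over $S$.
\end{proof}

We now treat a single blow-up point. A \emph{bubble of $(u_n)$ at $0$} is a bubble that, viewed as a map on $\C$ or $\HH$, is the locally uniform limit away from a finite set of $u_n(c_n+r_nz)$ for some $c_n\to0$ and $r_n\downarrow0$.

\begin{thm}\label{thm:local}
Let $u_n$ and $u$ be admissible on $X_2$, with $\|\nabla u_n\|+\|\tau(u_n)\|\le\Lambda$. Suppose that $u_n\to u$ locally uniformly on $X_2\setminus\{0\}$, and that
\[
|\nabla u_n|^2dx\,dy\to|\nabla u|^2dx\,dy+m\delta_0,\qquad m\ge\eps^2.
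\]
Then a subsequence has a nonempty finite family of bubbles at $0$ whose energies add up to $m$, and whose images have a connected union containing $u(0)$.
\end{thm}

\begin{proof}
Let $T=\C$ if $X=\C$, and $T=\R$ if $X=\HH$. Translations by elements of $T$ preserve $X$.

\smallskip
\noindent\textbf{Step 1: Choice of center and scale.}
For $0\le r<1$ put
\[
Q_n(r)=\max\{E(u_n;c+X_r):c\in T,\ |c|\le1\}.
\]
This function is continuous and vanishes at $0$, and $\liminf_nQ_n(r)\ge m$ for each $r>0$. So for large $n$ there is a smallest $r_n>0$ with $Q_n(r_n)=m-\eps^2/2$, and $r_n\to0$. Let $c_n$ attain the maximum:
\begin{equation}\label{eq:scale}
E(u_n;c_n+X_{r_n})=Q_n(r_n)=m-\eps^2/2.
\end{equation}
Every accumulation point of $(c_n)$ is an atom of the limit measure, so $c_n\to0$. Consequently
\begin{equation}\label{eq:outer}
E(u_n;c_n+X_s)\to m+E(u;X_s)\qquad\text{for }0<s<1.
\end{equation}
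Fix $b\in(0,1)$ with $E(u;X_b)<\eps^2/2$. By \eqref{eq:scale} and \eqref{eq:outer}, $E(u_n;c_n+X_{r_n,b})<\eps^2$ for large $n$. Apply Proposition \ref{prop:neck} to $u_n(c_n+\cdot)$ with $a=r_n$. For each $R\ge4$ and all large $n$ it gives
\begin{equation}\label{eq:neckn}
E(u_n;c_n+X_{Rr_n,\,b/R})^{1/2}+\osc_{c_n+X_{Rr_n,\,b/R}}u_n\le C\Lambda R^{-1/2}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: The rescaled limit.}
The maps $w_n(z)=u_n(c_n+r_nz)$ are admissible on $X_{1/r_n}$, and $\|\tau(w_n)\|\le r_n\Lambda$. By Lemma \ref{lem:compact}, a subsequence converges to an admissible harmonic map $w:X\to N$ of finite energy, away from finitely many points $q_j$ that carry masses $m_j\ge\eps^2$. By Corollary \ref{cor:bubble}, $w$ is a constant or a bubble.

Let $R\ge4$ exceed all the $|q_j|$. The energy in \eqref{eq:neckn} equals $E(u_n;c_n+X_{b/R})-E(w_n;X_R)$, and the set there contains the points $c_n+b/R$ and $c_n+Rr_n$. Letting $n\to\infty$, we obtain
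\[
\Big|m+E(u;X_{b/R})-E(w;X_R)-\sum_jm_j\Big|^{1/2}+|u(b/R)-w(R)|\le C\Lambda R^{-1/2}.
\]
Letting $R\to\infty$ gives
\begin{equation}\label{eq:step}
m=E(w)+\sum_jm_j,\qquad w(\infty)=u(0).
\end{equation}
If $q_j\in T$, then $c_n+r_nq_j$ is a competitor in the definition of $Q_n(r_n)$ for large $n$. Hence
\begin{equation}\label{eq:drop}
m_j\le\liminf_{n\to\infty}E(w_n;q_j+X_1)\le m-\eps^2/2\qquad\text{if }q_j\in T.
\end{equation}

\smallskip
\noindent\textbf{Step 3: Induction.}
For small fixed $\rho>0$, the maps $w_n(q_j+\rho z)$ satisfy the hypotheses of the theorem, with limit $w(q_j+\rho z)$ and mass $m_j$. Their domain is $X_2$ if $q_j\in T$, and $\C_2$ if $q_j\notin T$. Their bubbles at $0$ are bubbles of $(u_n)$ at $0$.

We prove the theorem first for $X=\C$ and then for $X=\HH$, each time by induction on $\lfloor2m/\eps^2\rfloor$. The statement is vacuous when this integer is less than $2$. If $q_j\in T$, the induction hypothesis applies at $q_j$ by \eqref{eq:drop}. If $q_j\notin T$, then $X=\HH$ and $q_j$ is an interior point, so the case $X=\C$ applies.

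After passing to a subsequence, each $q_j$ thus yields a finite family of bubbles of total energy $m_j$, whose images have a connected union containing $w(q_j)$. Take all of these bubbles, together with $w$ if it is not constant. By \eqref{eq:step} their total energy is $m$. In particular the family is not empty.

If $w$ is not constant, its image is connected and contains $u(0)=w(\infty)$ and every $w(q_j)$. If $w$ is constant, then $w(q_j)=u(0)$ for every $j$. In both cases the union of the images is connected and contains $u(0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Apply Lemma \ref{lem:compact} with $\Sigma=M$, and call the limit $u_0$. Along the resulting subsequence and all further subsequences, $\mathcal S$ is the set $S$ of that lemma. This proves (1). Since $M$ is compact,
\[
\lim_{n\to\infty}E(u_n)=E(u_0)+\sum_{i=1}^Im_{p_i}.
\]
Apply Theorem \ref{thm:local} in a conformal chart around each $p_i$ in turn. The bubbles at $p_i$ have total energy $m_{p_i}$, which proves (2). Their images form a connected set containing $u_0(p_i)$, and $u_0(M)$ is connected, which proves (3). Finally, (4) is Corollary \ref{cor:bubble}.
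\end{proof}

\begin{rem}
The induction gives two further facts. First, as in \cite[Theorem 5.1]{JLZ}, two different members of the family in Theorem \ref{thm:local}, with centers and scales $(c_n',r_n')$ and $(c_n'',r_n'')$, satisfy
\[
\frac{r_n'}{r_n''}+\frac{r_n''}{r_n'}+\frac{|c_n'-c_n''|}{r_n'+r_n''}\to\infty.
\]
Indeed, the bubbles coming from $q_j$ have scales $o(r_n)$ and centers $c_n+r_nq_j+o(r_n)$, and the $q_j$ are distinct.

Second, if $z_n\to0$, then every accumulation point of $u_n(z_n)$ lies in the image of one of the bubbles. To see this, assume that $(z_n-c_n)/r_n\to\zeta\in X\cup\{\infty\}$. If $\zeta=q_j$, use induction. Otherwise $u_n(z_n)\to w(\zeta)$, by locally uniform convergence if $\zeta$ is finite, and by \eqref{eq:neckn} and \eqref{eq:step} if $\zeta=\infty$. It follows that $u_n(M)$ converges in the Hausdorff distance to the set in Theorem \ref{thm:main}(3).
\end{rem}

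\end{document}
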